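\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Rotor Walks and Markov Chains by Counting Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dof}{\bf\boldmath}

\begin{document}
\maketitle

\begin{abstract}
Holroyd and Propp proved that $n$ runs of a rotor walk reproduce the
hitting probabilities of a Markov chain to within $K/n$, for an explicit
constant $K$. We derive their theorem, with the same hypotheses and
constant, from a single telescoping sum. No potential function on rotor
configurations is needed: it suffices that the arcs leaving a vertex are
all used the same number of times, plus or minus one half. Their bounds
for hitting times and occupation frequencies follow in the same way. The
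argument also proves Schramm's bound on the escape rate without the
Abelian property, and extends the logarithmic discrepancy bound on $\Z^2$
from one initial rotor configuration to all of them.
\end{abstract}

\section{Introduction}

Consider a Markov chain $(X_t)$ on a countable set $V$ of vertices, whose
transition matrix $p$ has rational entries, finitely many of them
non-zero in each row. We represent it by a directed multigraph. Each
vertex $u$ has a set $E_u$ of $d(u)\geq1$ outgoing {\dof arcs}, of which
exactly $d(u)p(u,v)$ lead to $v$. The chain moves along a uniformly
chosen outgoing arc. Its law when started from $u$ is $\P_u$, and $T_v$
and $T_v^+$ are the first times $t\geq0$ and $t\geq1$ at which $X_t=v$
(infinite if there is no such time).

Now order each $E_u$ cyclically, and give $u$ a {\dof rotor} that points
along one of these arcs. In a {\dof rotor walk} $x_0,x_1,\ldots$, a
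particle repeatedly advances the rotor at its present vertex by one arc
and leaves along that arc. The cyclic orders, the initial rotors and
$x_0$ are arbitrary. Let $n_t(v)$ be the number of departures from $v$ in
the first $t$ steps.

Our purpose is a simpler proof of the main result of Holroyd and Propp
\cite{hp}. This is Theorem \ref{hit-prob} below, and Theorems
\ref{hit-time}--\ref{stat-prob} are its companions. These four statements
are theirs, with their numbering and constants; we have only cleared
denominators. We then state two further results that the same argument
gives. Earlier work is discussed in Section \ref{remarks}, and the proofs
begin in Section \ref{basic}.

\subsection{Hitting probabilities}

Let $a,b,c$ be distinct vertices, and put
\[ h(v):=\P_v(T_b<T_c). \]
Redirect the arcs out of $b$ and $c$ to $a$, so that $p(b,a)=p(c,a)=1$.
This has no effect on $h$.

\begin{thm}[Hitting probabilities]\label{hit-prob}
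In this setting, every rotor walk satisfies, for all $t$,
\[ \big|h(a)\,[n_t(b)+n_t(c)]-n_t(b)\big|\leq K_1, \]
where
\[ K_1:=1+\frac12\sum_{u\neq b,c}\ \sum_{v}d(u)p(u,v)\,|h(u)-h(v)|. \]
\end{thm}

Hence, if $K_1<\infty$, the fraction of the first $n$ visits to $\{b,c\}$
that are made to $b$ lies within $K_1/n$ of $h(a)$. The set $V$ may be
infinite, and the chain need not be reversible, irreducible or recurrent.

\subsection{Hitting times}

For a fixed vertex $b$, put $k(v):=\E_vT_b$.

\begin{thm}[Hitting times]\label{hit-time}
Let $V$ be finite, let $k$ be finite, and let $p(b,a)=1$ for some
$a\neq b$. Every rotor walk satisfies, for all $t$,
\[ \big|(k(a)+1)\,n_t(b)-t\big|\leq
\max_v k(v)+\frac12\sum_{u\neq b}\sum_v d(u)p(u,v)\,|k(u)-k(v)-1|. \]
\end{thm}

\subsection{Stationary vectors}

In the next two results no arcs are redirected. We keep the notation $h$
and $k$, and write $\eps_{u,v}:=\P_u(T_v<T_u^+)$.

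\begin{thm}[Occupation frequencies]\label{stat-vec}
Let the chain be irreducible and recurrent, let $\pi$ be a positive
stationary vector, and let $b\neq c$. Every rotor walk satisfies, for all
$t$,
\begin{multline*}
\pi(b)\,\eps_{b,c}\,\Big|\frac{n_t(b)}{\pi(b)}-\frac{n_t(c)}{\pi(c)}\Big|\\
\leq 1+\frac12\Big(d(b)+d(c)+\sum_{u,v}d(u)p(u,v)\,|h(u)-h(v)|\Big).
\end{multline*}
\end{thm}

\begin{thm}[Stationary distribution]\label{stat-prob}
Let the chain be finite and irreducible, with stationary distribution
$\pi$. Every rotor walk satisfies, for all $t$,
\[ \Big|\frac{n_t(b)}{\pi(b)}-t\Big|\leq \max_v k(v)+
\frac12\Big(\frac{d(b)}{\pi(b)}+\sum_{u,v}d(u)p(u,v)\,|k(u)-k(v)-1|\Big). \]
\end{thm}

\subsection{Walks on $\Z^2$}

Take simple random walk on $\Z^2$, with four arcs out of each vertex, and
fix vertices $a,b,c$ with $b\neq c$. A {\dof run} is a rotor walk from
$a$, stopped at the first positive time at which it is in $\{b,c\}$. We
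perform runs one after another, without resetting the rotors. A run that
never stops visits each vertex finitely often (Lemma \ref{pieces}), so it
leaves a well-defined rotor configuration for the next one. Of the first
$n$ runs, let $n_b$ stop at $b$, let $n_c$ stop at $c$, and let
$n_\infty$ never stop. Put $\theta:=\P_a(T_b^+<T_c^+)$.

Let $B(j):=(-j,j]^2\cap\Z^2$. In the {\dof outward configuration} of
\cite[Section 1.4]{hp}, all rotors turn anticlockwise, and the rotor at
each vertex of $B(j)\setminus B(j-1)$ initially points out of $B(j)$. At
a corner it points along the second of the two outward arcs, so that its
next move is to an arc within $B(j)$.

\begin{thm}[Hitting probabilities on $\Z^2$]\label{plane}
There are constants $C,C'$, depending only on $a,b,c$, such that the
following hold for all $n\geq2$.
\begin{enumerate}
\item[(i)] For all cyclic orders and all initial rotors,
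\[ \big|n_b+\tfrac12n_\infty-n\theta\big|\leq C\ln n. \]
\item[(ii)] For the outward configuration, $n_\infty=0$, and the first
$n$ runs take at most $C'n^3$ steps in all.
\end{enumerate}
\end{thm}

For the outward configuration this is Theorem 5 of \cite{hp}, where
successive runs are joined by an extra step back to $a$. The first open
question in \cite{hp} asks, among other things, about other initial
configurations. Part (i) answers this for $\Z^2$.

\subsection{Transfinite walks}

Let the chain be irreducible and fix a vertex $a$. An {\dof excursion} is
a rotor walk from $a$, stopped on its first return to $a$. If it never
returns, then it visits each vertex finitely often. Indeed, every arc out
of a vertex visited infinitely often is used infinitely often, and by
irreducibility this would lead back to $a$. So we may again perform
excursions in succession. Let $I_n$ be the number among the first $n$
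that never return.

\begin{thm}[Schramm; see {\cite[Theorem 10]{hp}}]\label{density}
For all cyclic orders and all initial rotors,
\[ \limsup_{n\to\infty} I_n/n\leq\P_a(T_a^+=\infty). \]
\end{thm}

\subsection{Further remarks}\label{remarks}

\paragraph{History.}
Rotor walks go back to Priezzhev, Dhar, Dhar and Krishnamurthy
\cite{pddk}. The proof of Theorem \ref{hit-prob} in \cite{hp} assigns a
weight to every rotor position, checks how the total weight of particle
and rotors changes in one step, and bounds the range of each rotor's
weight by a lemma on partial sums. The accounts in
\cite[Section 3]{hlmppw}, \cite[Section 2.4.2]{levine} and
\cite[Section 3.2]{propp} also use rotor weights, as does Chan's work on
escape rates \cite{chan}.

\paragraph{What is simplified.}
The proof below rests on the same cancellation as that of \cite{hp}: the
increments of $h$ over the arcs out of a vertex sum to zero. But it
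defines no weights, verifies no invariant and needs no lemma on partial
sums. The discrepancy is written exactly as $h(x_t)-h(x_0)$ plus a sum of
terms $\pm\frac12(h(v)-h(u))$, one for each arc $u\to v$ with $u\neq b,c$,
and $K_1$ is what the triangle inequality gives. Periodicity plays no
part. A vertex may serve its arcs in a different order in each round, and
Theorems \ref{hit-prob}--\ref{stat-prob} remain true.

The saving is larger for Theorem \ref{density}. Its proofs in \cite{hp}
and \cite{fglp} compare the walk with truncated walks, by means of a
convergence lemma and the Abelian property. Here we truncate the test
function instead, and both ingredients disappear. For Theorem
\ref{plane}, a similar truncation replaces the asymptotic expansion of
the potential kernel used in \cite{hp}.

\paragraph{Related work.}
Counting traversals of arcs is not a new idea. Levine and Peres
\cite[Lemma 5.1]{lp} compare such counts with the numbers of visits to
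vertices in $\Z^d$; see also \cite[Section 3]{fglp}, and \cite{ah-trees}
for trees. Closest to our argument is the identity for stack walks in
\cite[Proposition 21]{hp}. It is obtained from a potential function, and
it compares the number of steps from $u$ to $v$ with $n_t(u)p(u,v)$.
Bounding that difference by $1$ per arc loses the factor $\frac12$ in
$K_1$. We keep this factor by centering the counts at a half-integer.

The argument against repeated arcs in Lemma \ref{pieces} is standard
\cite{ah-rec,flp}, and the proof of Theorem \ref{plane}(ii) is a short
form of \cite[Lemma 17]{hp}. The test functions of Lemma \ref{test} are
partial sums of the usual series for a difference of potential kernels
\cite{spitzer}. Summing gradients of transition probabilities over time,
as we do there, is the idea of local divergence \cite{rsw}, which was
applied to rotor walks in \cite{fs}.

\section{Proofs of basic results}\label{basic}

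For $f:V\to\R$ and an arc $e$ from $u$ to $v$, write
$\nabla f(e):=f(v)-f(u)$. Let $N(e)$ be the number of times $e$ is used
in the first $t$ steps. The rotor at $u$ has made some complete turns and
part of another, so each arc in $E_u$ has been used
$\lfloor n_t(u)/d(u)\rfloor$ times or once more. With
$m(u):=\lfloor n_t(u)/d(u)\rfloor+\frac12$, this reads
\begin{equation}\label{half}
N(e)=m(u)\pm\tfrac12\qquad\text{for all }e\in E_u,
\end{equation}
where the sign depends on $e$.

\begin{proof}[Proof of Theorem \ref{hit-prob}]
Add up the increments of $h$ along the walk. A step from $b$ contributes
$h(a)-1$, and a step from $c$ contributes $h(a)$. So by \eqref{half},
\[ h(x_t)-h(x_0)=h(a)\,[n_t(b)+n_t(c)]-n_t(b)
+\sum_{u\neq b,c}\ \sum_{e\in E_u}\big(m(u)\pm\tfrac12\big)\nabla h(e). \]
For $u\neq b,c$, conditioning on the first step of the chain gives
$\sum_{e\in E_u}\nabla h(e)=0$, so $m(u)$ may be deleted. The double sum
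is then at most $K_1-1$ in absolute value, and the left side is at most
$1$ in absolute value.
\end{proof}

For the remaining theorems we apply the same step to functions that need
not be harmonic. Write $\Delta f(u):=d(u)^{-1}\sum_{e\in E_u}\nabla f(e)$,
and let $N(u):=\sum_{e\in E_u}N(e)$ be the number of departures from $u$.
The numbers $\nabla f(e)-\Delta f(u)$ sum to zero over $E_u$. Multiplying
them by \eqref{half} and adding therefore gives
\begin{equation}\label{vertex}
\Big|\sum_{e\in E_u}N(e)\nabla f(e)-N(u)\Delta f(u)\Big|
\leq\frac12\sum_{e\in E_u}|\nabla f(e)-\Delta f(u)|
\leq\sum_{e\in E_u}|\nabla f(e)|.
\end{equation}
Summing over $u$ and telescoping, we recover Proposition 13 of \cite{hp}:
\begin{equation}\label{key}
\Big|\sum_u n_t(u)\Delta f(u)\Big|\leq|f(x_t)-f(x_0)|
+\frac12\sum_u\sum_{e\in E_u}|\nabla f(e)-\Delta f(u)|.
\end{equation}
The next two proofs are substitutions into \eqref{key}, with the
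functions chosen in \cite{hp}.

\begin{proof}[Proof of Theorems \ref{hit-time} and \ref{stat-prob}]
Take $f=k$. We have $\Delta k(u)=-1$ for $u\neq b$, and
$\Delta k(b)=\E_bT_b^+-1$. So the left side of \eqref{key} is
$|n_t(b)\,\E_bT_b^+-t|$, and $|k(x_t)-k(x_0)|\leq\max_v k(v)$. An arc from
$u\neq b$ to $v$ contributes $|k(u)-k(v)-1|$ to the double sum.

In Theorem \ref{hit-time}, $\E_bT_b^+=k(a)+1$, and the arcs out of $b$
contribute nothing. In Theorem \ref{stat-prob}, $\E_bT_b^+=1/\pi(b)$
\cite[Theorem 1.7.7]{norris}, and an arc from $b$ to $v$ contributes at
most $|k(b)-k(v)-1|+1/\pi(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stat-vec}]
Take $f=h$. Then $\Delta h(b)=-\eps_{b,c}$ and $\Delta h(c)=\eps_{c,b}$,
and $\Delta h=0$ elsewhere. Both non-zero values are at most $1$ in
absolute value. So \eqref{key} bounds
$|n_t(b)\eps_{b,c}-n_t(c)\eps_{c,b}|$ by the right side of the theorem.

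It remains to see that $\pi(b)\eps_{b,c}=\pi(c)\eps_{c,b}$. The mean
number of visits of the chain to $c$ between consecutive visits to $b$ is
$\eps_{b,c}/\eps_{c,b}$, by the strong Markov property. For an
irreducible recurrent chain this mean equals $\pi(c)/\pi(b)$
\cite[Theorem 1.7.6]{norris}.
\end{proof}

\section{Proofs for walks on $\Z^2$}

In this section $h(v)=\P_v(T_b<T_c)$ refers to simple random walk, and
implied constants depend only on $a,b,c$. Cut each run into
{\dof pieces}, starting a new piece at every departure from $a$.

\begin{lemma}\label{pieces}
No piece uses an arc twice, and a run has at most $L=L(a,b,c)$ pieces.
\end{lemma}

\begin{proof}
The first repetition of an arc within a piece would be the fifth
departure from some vertex $u\neq a$. It would require five earlier
arrivals at $u$ along distinct arcs, which is impossible.

If $a\in\{b,c\}$, a run has just one piece. Otherwise let
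$a=v_0,\ldots,v_\ell$ be a shortest lattice path from $a$ to $\{b,c\}$. A
run that leaves $v_i$ at least $4j$ times enters $v_{i+1}$ at least $j$
times, and leaves it as often unless $i+1=\ell$. So $L:=2\cdot4^\ell$
departures from $a$ would take the run to $v_\ell$ twice, although it
stops on the first arrival.
\end{proof}

\begin{lemma}\label{test}
For each $n\geq2$ there is a finitely supported $f:\Z^2\to\R$ with
\[ \|f-(h-\tfrac12)\|_\infty=O(1/n),\quad
\sum_{u\neq b,c}|\Delta f(u)|=O(1/n),\quad
\sum_e|\nabla f(e)|=O(\ln n). \]
\end{lemma}

\begin{proof}
Let $\mu_j$ be the law after $j$ steps of the lazy walk from the origin,
so that $\mu_{j+1}=\mu_j+\frac12\Delta\mu_j$. Write
$D_zg(v):=g(v+z)-g(v)$. We claim that, for fixed $z_1,\ldots,z_r\in\Z^2$,
\begin{equation}\label{smooth}
\|D_{z_1}\cdots D_{z_r}\mu_j\|_1=O\big((j+1)^{-r/2}\big).
\end{equation}
A lazy step chooses an axis at random and moves along it by $-1,0,1$ with
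probabilities $\frac14,\frac12,\frac14$. Condition on the number $J$ of
times the first axis is chosen, and on the second coordinate. The first
coordinate is then a centered Binomial$(2J,\frac12)$ variable, whose law
is unimodal with maximum $\binom{2J}{J}4^{-J}\leq(J+1)^{-1/2}$. Since
$J$ is Binomial$(j,\frac12)$, we have $\E(J+1)^{-1}\leq2/(j+1)$. By
Jensen's inequality,
\[ \|D_{(1,0)}\mu_j\|_1\leq2\,\E(J+1)^{-1/2}\leq2\sqrt{2/(j+1)}. \]
Symmetry and the triangle inequality give \eqref{smooth} for $r=1$. For
larger $r$, write $\mu_j$ as a convolution of $r$ factors $\mu_i$ with
$i\geq\lfloor j/r\rfloor$, and apply one difference to each factor.

Put $g_j(v):=\mu_j(v-b)-\mu_j(v-c)$, a translate of $D_{c-b}\mu_j$. The
cases $r=1,2,3$ of \eqref{smooth} give, for $j\geq1$,
\[ \|g_j\|_1=O(j^{-1/2}),\qquad \sum_e|\nabla g_j(e)|=O(j^{-1}),\qquad
\|g_j\|_\infty=O(j^{-3/2}). \]
For the last bound, note that $g_j(v)$ is the sum of
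$D_{(1,0)}D_{(0,1)}g_j$ over the quadrant with lower left corner $v$.
Hence $G_n:=\sum_{0\leq j<n^2}g_j$ is uniformly within $O(1/n)$ of the
bounded function $G:=\sum_{j\geq0}g_j$, and
$\sum_e|\nabla G_n(e)|=O(\ln n)$. Also $\Delta G_n=2(g_{n^2}-g_0)$, where
$\|g_{n^2}\|_1=O(1/n)$ and $g_0$ is supported on $\{b,c\}$.

In the limit, $\Delta G=-2g_0$. So $G$ is harmonic off $\{b,c\}$ and is
not identically zero. Moreover $G(c)=-G(b)$, because each $\mu_j$ is
symmetric. Recurrence of simple random walk and optional stopping now
give
\[ G=G(b)h+G(c)(1-h)=2G(b)(h-\tfrac12). \]
In particular $G(b)\neq0$, and $f:=G_n/(2G(b))$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
(i) Let $N$ count arc traversals and departures in the first $n$ runs. By
Lemma \ref{pieces}, $N(u)\leq4Ln$ for all $u$. The rotors are never
reset, so \eqref{half} and \eqref{vertex} hold for these counts. Take $f$
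from Lemma \ref{test}. A run that never stops eventually stays outside
the support of $f$. Telescoping each run and applying \eqref{vertex}, we
get
\[ n_bf(b)+n_cf(c)-nf(a)=\sum_eN(e)\nabla f(e)
=\sum_uN(u)\Delta f(u)+O(\ln n). \]
In the last sum, the first steps of the runs contribute $n\Delta f(a)$.
All other departures are from vertices outside $\{b,c\}$, so they
contribute $4Ln\cdot O(1/n)=O(1)$. Thus
\[ n_bf(b)+n_cf(c)-n\big(f(a)+\Delta f(a)\big)=O(\ln n). \]
Replacing $f$ by $h-\frac12$ changes the left side by $O(1)$. Since
$h(a)+\Delta h(a)=\theta$, the left side then becomes
\[ \tfrac12(n_b-n_c)-n(\theta-\tfrac12)=n_b+\tfrac12n_\infty-n\theta. \]

(ii) Suppose that $a,b,c$ and all earlier pieces lie in $B(j-1)$. We
claim that the next piece stays in $B(j)$. If not, it first exits from
some $u\in B(j)\setminus B(j-1)$, whose rotor was untouched when the
piece began. Let $u$ have $s$ neighbors in $B(j)$. In the outward
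configuration, the first $s$ departures from $u$ go to these neighbors.
So before exiting, the piece entered $u$ at least $s+1$ times from within
$B(j)$, contrary to Lemma \ref{pieces}.

By induction, the $i$th piece lies in $B(j_0+i)$, where $B(j_0)$ contains
$a,b,c$. It repeats no arc, so it has at most $16(j_0+i)^2$ steps. The
first $n$ runs consist of at most $Ln$ pieces, and (ii) follows.
\end{proof}

\section{Proof for transfinite walks}

\begin{proof}[Proof of Theorem \ref{density}]
Fix a finite set $F\ni a$. Let $f(v)$ be the probability that the chain
started at $v$ hits $a$ before it hits $V\setminus F$. Then $f(a)=1$,
$f=0$ off $F$, and $\Delta f=0$ on $F\setminus\{a\}$. Also
$\Delta f(a)=-\alpha_F$, where $1-\alpha_F$ is the probability that the
chain returns to $a$ without leaving $F$.

Let $N$ count arc traversals and departures in the first $n$ excursions.
These counts are finite and satisfy \eqref{half}, and $N(a)=n$. The
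increments of $f$ sum to $0$ along an excursion that returns. They sum to
$-1$ along one that does not, since it eventually stays outside $F$. A
step from outside $F$ cannot decrease $f$. Discarding such steps and
using \eqref{vertex} with $|\nabla f|\leq1$, we obtain
\[ -I_n\geq\sum_{u\in F}\sum_{e\in E_u}N(e)\nabla f(e)
\geq-n\alpha_F-\sum_{u\in F}d(u). \]
So $\limsup I_n/n\leq\alpha_F$. As $F$ increases to $V$, the number
$\alpha_F$ decreases to $\P_a(T_a^+=\infty)$.
\end{proof}

\section*{Open questions}

The logarithm in Theorem \ref{plane} comes from bounding every sign in
\eqref{half} by its worst case.
\begin{enumerate}
\item[(i)] Holroyd and Propp ask whether the logarithm can be removed for
the outward configuration. That would need cancellation between different
vertices, which our argument does not provide.
\item[(ii)] Is there an initial configuration for which the order $\ln n$
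in Theorem \ref{plane}(i) is attained along a sequence of values of $n$?
\end{enumerate}

\end{document}
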